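\documentclass[prd,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm,booktabs}
\begin{document}

\title{Constraining the $\mathbf{\Upsilon(10753)\to\Upsilon(1^3D_J)\eta}$ transitions without a cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $\Upsilon(10753)\to\Upsilon(1^3D_J)\eta$ transitions in the hadronic loop mechanism, where the existing predictions vary by a factor of twelve with a cutoff parameter. We show that, at leading order, the $J=1$ and $J=2$ amplitudes are fixed linear combinations of the amplitudes for $\Upsilon(1S)\eta$, $\Upsilon(2S)\eta$, $\chi_{b1}\omega$ and $\chi_{b2}\omega$ production at the same energy. The cutoff, the bottomonium couplings to bottom mesons and the $S$-$D$ mixing angle all drop out. The relations are compatible with the Belle data at the $\Upsilon(10860)$. The Belle II data near $10.75$ GeV then limit the $J=1$ and $J=2$ cross sections to $0.41$ pb and $0.14$ pb. For $\Gamma_{ee}=159$ eV, the branching ratios are below $1.0\times10^{-3}$ and $3.8\times10^{-4}$, twelve and seven times lower than the upper ends of the earlier ranges. We estimate that higher orders can change these limits by a factor of two. We also obtain a lower limit on a weighted sum of the two cross sections, and find a much stronger suppression of the $J=3$ mode than previously predicted.
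\end{abstract}

\maketitle

\section{Introduction}

The Belle II experiment \cite{B2book} has made the region between the $\Upsilon(4S)$ and the $\Upsilon(10860)$ accessible to detailed study. Its scan near $10.75$ GeV led to the observation of $e^+e^-\to\chi_{b1,2}\omega$ \cite{B2omega} and $e^+e^-\to\Upsilon(2S)\eta$ \cite{B2eta}, and to limits on $\chi_{b0}\omega$ \cite{B2chi0} and $\Upsilon(1S)\eta$ \cite{B2eta}.

The resonance in this region is the $\Upsilon(10753)$, found by Belle in the $\Upsilon(nS)\pi^+\pi^-$ channels \cite{Belle19}. It has been interpreted as a tetraquark \cite{Ali}, a hybrid \cite{Tarrus}, and a $4S$-$3D$ mixture of bottomonia \cite{Li21,Bai22}. Its hidden-bottom decays through bottom meson loops were calculated in Refs.~\cite{Li21,Bai22,Loops23}.

Following work on the $\Upsilon(10860)$ \cite{Wang16}, Li, Bai and Liu \cite{Li22} applied the loop mechanism to $\Upsilon(10753)\to\Upsilon(1^3D_J)\eta$. They obtained the branching ratios
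\begin{equation}
\begin{split}
\mathcal B_1&=(0.98-12.0)\times10^{-3},\\
\mathcal B_2&=(0.20-2.52)\times10^{-3},\\
\mathcal B_3&=(0.41-5.03)\times10^{-5}.
\end{split}
\label{old}
\end{equation}
These ranges come from a cutoff interval chosen to give the order of magnitude seen at the $\Upsilon(10860)$. We know of no later calculation of these modes, and the recent review \cite{Review} quotes this one. Meanwhile, Belle and Belle II have resolved the $1D$ triplet and measured $\Upsilon(1^3D_J)\eta$ production separately for each $J$ at the $\Upsilon(10860)$ \cite{Belle26}.

In this work we eliminate the unknown parts of the loop in favor of measured cross sections. The bottom meson pair that turns into $\Upsilon(1^3D_J)\eta$ also turns into $\Upsilon(nS)\eta$ and $\chi_{bJ}\omega$. Dipole sum rules indicate that these three kinds of final states sample its wave function with the same radial weight, so their amplitudes are linearly related.

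Several ingredients are known. The heavy and light spin decomposition of the pair is due to Voloshin \cite{Voloshin}, and the $S$- and $D$-wave patterns in $\chi_{bJ}\omega$ were given by Guo, Mei{\ss}ner and Shen \cite{Guo}. The static selection rules for hadronic transitions are in Ref.~\cite{BLS}, and the string-breaking vertex is that of Refs.~\cite{Bali,Bruschini,BOEFT}. To our knowledge, the relations (\ref{main})--(\ref{sumrule}) among the different final states and the resulting limits are new.

Section~\ref{s2} derives the relations. Section~\ref{s3} tests them at the $\Upsilon(10860)$ and applies them to the $\Upsilon(10753)$. Section~\ref{s4} discusses their accuracy and concludes.

\section{The $\mathbf{\Upsilon(1^3D_J)\eta}$, $\mathbf{\Upsilon(nS)\eta}$ and $\mathbf{\chi_{bJ}\omega}$ transitions via the hadronic loop mechanism}
\label{s2}

We treat the bottom mesons nonrelativistically, neglect the recoil of the final bottomonium in the amplitudes, and make four assumptions.
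\begin{enumerate}
\item[(i)] The light meson is emitted by a $B^{(*)}\bar B^{(*)}$ pair. The $\eta$ has the usual axial coupling, and the $\omega$ couples universally to the conserved light-quark number current.
\item[(ii)] The final bottomonia couple to the pair through the string-breaking operator of the heavy quark limit, with an arbitrary strength $g(r)$.
\item[(iii)] The dipole sum rules of the $1P$ level are saturated by the $1S$, $2S$ and $1D$ levels.
\item[(iv)] As in Ref.~\cite{Li22}, the initial state produces only nonstrange pairs in a $P$ wave.
\end{enumerate}
Nothing else is assumed about the initial state. Assumption (iv) enters only the relation involving the $\omega$.

Let $\bm r=r\bm n$ be the separation of the two mesons. Their Hamiltonian $h$ contains the kinetic energy $\bm p^2/m_B$ and the physical thresholds. At the energy $\sqrt s$, the pair wave function is
\begin{equation}
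|\chi\rangle=(\sqrt s-h+i0)^{-1}|v\rangle ,
\end{equation}
where $|v\rangle$ is the production vertex. It contains the initial couplings, the mixing angle and any nonresonant production. We also absorb into it all factors common to the final states.

String breaking preserves the heavy-quark spins and creates the light quarks in a spin triplet with zero projection along $\bm n$ \cite{Bali,Bruschini}. If $i$ and $a$ are Cartesian indices of the heavy and light spin triplets, the vertex is
\begin{equation}
(W\psi)_{ia}=g(r)\,n_a\,\psi_i(\bm r).
\end{equation}
A final bottomonium with wave function $\psi_f$ and mass $M_f$ therefore has the pair component $|\chi_f\rangle=(M_f-h)^{-1}W|\psi_f\rangle$. For an emission operator $O$, the sum of all triangle diagrams is $\langle\chi_f|O|\chi\rangle$.

For small momentum $\bm q$, the $\eta$ is emitted by $\kappa\,\bm q\cdot\bm K$. Here $\bm K$ is the total light-quark spin and $\kappa=g_{BB^*\eta}/\sqrt{m_Bm_{B^*}}$ in the notation of Ref.~\cite{Li22}. For the $\omega$, current conservation gives $\int d^3x\,\bm J=i[H,\bm d]$, which is Siegert's theorem \cite{Siegert}. Here $H$ is the full Hamiltonian, and the light-quark dipole moment $\bm d$ equals $\bm r$ on the pair and vanishes on a $b\bar b$ state. Up to phases, the amplitudes are thus
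\begin{equation}
\begin{split}
\mathcal M_\eta&=\kappa\,\langle\chi_f|\bm q\cdot\bm K|\chi\rangle,\\
\mathcal M_\omega&=g_\omega E\,\langle\chi_f|\bm\epsilon_\omega^*\cdot\bm r|\chi\rangle ,
\end{split}
\end{equation}
where $E=\sqrt s-M_f$ is the meson energy. The second form includes the contact term at $W$ that current conservation requires.

Subtracting $\langle\chi_f|(M_f-h)O|\chi\rangle=\langle\psi_f|W^\dagger O|\chi\rangle$ from $\langle\chi_f|O(\sqrt s-h)|\chi\rangle=\langle\chi_f|O|v\rangle$ gives the exact identity
\begin{equation}
\begin{split}
E\langle\chi_f|O|\chi\rangle={}&-\langle\psi_f|W^\dagger O|\chi\rangle\\
&+\langle\chi_f|[O,h]|\chi\rangle+\langle\chi_f|O|v\rangle .
\end{split}
\label{identity}
\end{equation}
The last two terms contain $\chi_f$ and so carry an extra energy denominator of order $E$. The commutator is proportional to the $B^*$-$B$ splitting for the $\eta$, and to the pair velocity for the $\omega$. The last term is absent from the absorptive part, which is the part retained in Ref.~\cite{Li22}. By leading order we mean the first term. It keeps both the absorptive and dispersive parts of $\chi$, and all hyperfine effects in $\chi$. The omitted terms are estimated in Sec.~\ref{s4}.

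Only the part of $\chi$ with both spins in triplets contributes, since $W^\dagger$, $\bm K$ and $\bm r$ conserve the magnitudes of the two spins. For a $1^{--}$ state with polarization $\bm\epsilon$, this part is linear in $\bm\epsilon$ and odd in $\bm n$. There are four such tensors, so
\begin{equation}
\chi_{ia}=\frac1r\sum_{c=0,\Sigma,\Pi,1}u_c(r)\,T^c_{ia},
\end{equation}
with arbitrary complex functions $u_c$ and
\begin{equation}
\begin{split}
T^0_{ia}&=\epsilon_in_a,\\
T^\Sigma_{ia}&=\tfrac1{\sqrt2}\,[3n_i(\bm\epsilon\cdot\bm n)-\epsilon_i]\,n_a,\\
T^{\Pi}_{ia}&=\tfrac{\sqrt3}{2}\,[(\bm\epsilon\cdot\bm n)(\delta_{ia}-2n_in_a)+n_i\epsilon_a],\\
T^{1}_{ia}&=\tfrac{\sqrt3}{2}\,[(\bm\epsilon\cdot\bm n)\delta_{ia}-n_i\epsilon_a].
\end{split}
\label{basis}
\end{equation}
These are orthonormal under $\int d\Omega/4\pi$. The light spin vector is parallel to $\bm n$ in $T^0$ and $T^\Sigma$, and transverse to it in $T^\Pi$ and $T^1$. The pair is in a pure $P$ wave when the terms cubic in $\bm n$ cancel, so assumption (iv) reads
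\begin{equation}
u_\Pi=\sqrt{3/2}\;u_\Sigma .
\label{Pwave}
\end{equation}

For a reduced radial wave function $\phi$ of a bottomonium, define
\begin{equation}
X_c[\phi]=\int_0^\infty dr\,\phi(r)\,g(r)\,u_c(r).
\end{equation}
We write the $\eta$ cross sections as $\sigma=\Phi|a|^2$ with $\Phi=q^3/E^2$, and the $\omega$ cross sections as $\sigma=\Phi|b|^2$ with $\Phi=q$. The subscripts $1,2,3$ on $a$, $\sigma$ and $\Phi$ refer to $\Upsilon(1^3D_J)\eta$, and $b_J$ refers to $\chi_{bJ}\omega$. The angular integrals in Appendix~\ref{app} give
\begin{align}
a_{nS}&=\tfrac{\sqrt2}{3}\,\kappa\,X_1[\phi_{nS}],\label{aS}\\
a_1&=\tfrac16\,\kappa\,(3X_\Pi-X_1)[\phi_{1D}],\label{a1}\\
a_2&=\tfrac1{2\sqrt3}\,\kappa\,(X_\Pi+X_1)[\phi_{1D}],\label{a2}\\
b_J&=\tfrac{\sqrt{2J+1}}{3}\,g_\omega\Big(X_0+\frac{\xi_J}{5\sqrt2}X_\Sigma\Big)[r\phi_{1P}],\label{bJ}
\end{align}
where $(\xi_0,\xi_1,\xi_2)=(10,-5,1)$. The component $u_0$ does not emit an $\eta$, in agreement with the static selection rule \cite{BLS}.

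We next relate the radial weights. The function $r\phi_{1P}$ can be expanded in either the $S$-wave or the $D$-wave radial eigenfunctions. Assumption (iii) states that
\begin{equation}
r\phi_{1P}=r_0\,\phi_{1D}=r_0\,(c_1\phi_{1S}+c_2\phi_{2S}),
\label{saturation}
\end{equation}
with $c_1^2+c_2^2=1$. This is exact for an oscillator. In bottomonium it is supported by the known smallness of the $3S$-$1P$ dipole element \cite{Grant}, and we check it below.

The constants follow from the masses through the partial dipole sum rules \cite{Bethe}. Let $H_\ell$ be the radial $b\bar b$ Hamiltonian with any local central potential. The Schr\"odinger equation for $\phi_{1P}$ gives
\begin{equation}
(H_\ell-M_{1P})\,r\phi_{1P}=\frac{1}{m_b}\Big[\frac{\ell(\ell+1)-2}{r}-2\frac{d}{dr}\Big]\phi_{1P}.
\label{radial}
\end{equation}
Its scalar product with $r\phi_{1P}$ is $-1/m_b$ for $\ell=0$ and $5/m_b$ for $\ell=2$. Let $\delta_1$, $\delta_2$ and $\delta_D$ be the masses of the $1S$, $2S$ and $1D$ levels minus $M_{1P}$. Then $r_0^2(c_1^2\delta_1+c_2^2\delta_2)=-1/m_b$ and $r_0^2\delta_D=5/m_b$, or
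\begin{equation}
r_0^2=\frac{5}{m_b\delta_D},\qquad c_1^2=\frac{\delta_2+\delta_D/5}{\delta_2-\delta_1}.
\label{constants}
\end{equation}
Since $2\int\phi\phi'/r=\int\phi^2/r^2$, the right side of Eq.~(\ref{radial}) has the same norm for $\ell=0$ and $\ell=2$. Saturation therefore also requires
\begin{equation}
c_1^2\delta_1^2+c_2^2\delta_2^2=\delta_D^2 ,
\label{check}
\end{equation}
which contains no further parameter and serves as a test.

The unknown functions can now be eliminated. Write $X_c$ for $X_c[\phi_{1D}]$, and set $A_\eta=\kappa X_1/3$ and $A_\omega=\kappa X_\Pi/\sqrt3$. Equations (\ref{a1}) and (\ref{a2}) become
\begin{equation}
a_1=\tfrac{\sqrt3}{2}A_\omega-\tfrac12A_\eta,\qquad
a_2=\tfrac12A_\omega+\tfrac{\sqrt3}{2}A_\eta .
\label{main}
\end{equation}
Because $X_1[\phi]$ is linear in $\phi$, Eqs.~(\ref{aS}) and (\ref{saturation}) give
\begin{equation}
A_\eta=\frac{c_1a_{1S}+c_2a_{2S}}{\sqrt2}.
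\label{Aeta}
\end{equation}
Equations (\ref{bJ}) and (\ref{saturation}) give $b_2/\sqrt5-b_1/\sqrt3=\sqrt2\,g_\omega r_0X_\Sigma/5$, while Eq.~(\ref{Pwave}) gives $A_\omega=\kappa X_\Sigma/\sqrt2$. Hence
\begin{equation}
A_\omega=\frac{5\lambda}{2}\Big(\frac{b_2}{\sqrt5}-\frac{b_1}{\sqrt3}\Big),\qquad
\lambda=\frac{\kappa}{g_\omega r_0}.
\label{Aomega}
\end{equation}

The modulus of $A_\omega$ can be found without knowing any phase. In the combination $2|b_0|^2+|b_1|^2-|b_2|^2$, both $|X_0|^2$ and the interference term cancel, leaving $\frac35g_\omega^2r_0^2|X_\Sigma|^2$. Since Eq.~(\ref{main}) is a rotation, we arrive at the sum rule
\begin{equation}
\begin{split}
\frac{\sigma_1}{\Phi_1}+\frac{\sigma_2}{\Phi_2}&=|A_\eta|^2+|A_\omega|^2,\\
|A_\omega|^2&=\tfrac56\lambda^2\big(2|b_0|^2+|b_1|^2-|b_2|^2\big).
\end{split}
\label{sumrule}
\end{equation}
Equations (\ref{main})--(\ref{sumrule}) are our main result. They hold at each energy, for every $g(r)$ and every production vertex allowed by (iv).

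Cross sections do not determine the phases, so in practice one has the inequalities
\begin{align}
\big||c_1a_{1S}|-|c_2a_{2S}|\big|&\le\sqrt2\,|A_\eta|\le|c_1a_{1S}|+|c_2a_{2S}|,\label{etawindow}\\
\sigma_1&\le\tfrac14\Phi_1\big(\sqrt3|A_\omega|+|A_\eta|\big)^2,\label{b1}\\
\sigma_2&\le\tfrac14\Phi_2\big(|A_\omega|+\sqrt3|A_\eta|\big)^2 .\label{b2}
\end{align}
Each can be saturated, because $u_1$ is arbitrary and independent of $u_0$ and $u_\Sigma$. A further consequence, which involves no coupling constant, is
\begin{equation}
\big||a_1|-\sqrt3|a_2|\big|\le2|A_\eta|\le|a_1|+\sqrt3|a_2| .
\label{triangle}
\end{equation}
It uses neither the $\omega$ coupling nor Eq.~(\ref{Pwave}). It also holds with $B_s^{(*)}$ loops, which only turn $\kappa X_c$ into a sum over flavors.

The $J=3$ mode needs an $F$-wave $\eta$. It first arises from the second-order term of the factor $\cos(\bm q\cdot\bm r/2)$ in the emission operator. Appendix~\ref{app} gives
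\begin{equation}
a_3=\frac{\kappa q^2}{210}\,(X_\Pi-2X_1)[r^2\phi_{1D}].
\label{a3}
\end{equation}
If $|X_c[r^2\phi_{1D}]|\le\bar r^2|X_c|$ for $c=\Pi,1$, the Schwarz inequality applied to $\sqrt3|A_\omega|+6|A_\eta|$ yields
\begin{equation}
\frac{\sigma_3}{\Phi_3}\le\frac{39}{210^2}\,(q\bar r)^4\Big(\frac{\sigma_1}{\Phi_1}+\frac{\sigma_2}{\Phi_2}\Big).
\label{b3}
\end{equation}

\section{Numerical result}
\label{s3}

We use the measured $1D$ masses $10155.2$, $10167.0$ and $10174.6$ MeV \cite{Belle26} and take the other masses from Ref.~\cite{PDG}. The spin-triplet centroids give $\delta_1=-0.4395$, $\delta_2=0.1235$ and $\delta_D=0.2683$ GeV. With $m_b=4.8$ GeV, Eq.~(\ref{constants}) gives
\begin{equation}
|c_1|=0.561,\quad |c_2|=0.828,\quad r_0=1.97\ \text{GeV}^{-1}.
\end{equation}
The two sides of Eq.~(\ref{check}) are then $0.0712$ and $0.0720$ GeV$^2$, so the test is passed at the $1\%$ level. For comparison, a $2D$ admixture of $15\%$ in amplitude, with $M_{2D}=10.45$ GeV, would produce a $7\%$ mismatch.

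We keep the $\eta$ coupling of Ref.~\cite{Li22}, $\kappa=3.351$ GeV$^{-1}$. The $\omega$ coupling is $g_\omega=\beta g_V/2=2.61$, with the standard values $\beta=0.9$ and $g_V=5.8$ \cite{Isola}. Thus $\lambda=0.652$.

Table~\ref{tab} lists the measured inputs. The ranges below use central values and $90\%$ upper limits, so they do not carry a definite confidence level.

\begin{table}[htbp]
\centering
\caption{Kinematic factors $\Phi$ in GeV, Born cross sections $\sigma$ in pb, and moduli $\sqrt{\sigma/\Phi}$ of the reduced amplitudes. The data are from Refs.~\cite{B2omega,B2chi0,B2eta} at $10.746$ GeV and Refs.~\cite{He,Kovalenko,Belle26} at $10.866$ GeV. The measured $1D$ products have been divided by $\mathcal B[\Upsilon(1^3D_{1,2})\to\chi_{b1}\gamma]=0.28$ and $0.75$ \cite{GM}.}
\label{tab}
\begin{tabular*}{86mm}{l@{\extracolsep{\fill}}ccc}
\toprule
Channel & $\Phi$ & $\sigma$ & $\sqrt{\sigma/\Phi}$\\
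\midrule
\multicolumn{4}{c}{$\sqrt s=10.7463$ GeV}\\
$\Upsilon(1S)\eta$ & 0.874 & $<0.09$ & $<0.32$\\
$\Upsilon(2S)\eta$ & 0.1863 & $0.45^{+0.24}_{-0.18}$ & 1.55\\
$\chi_{b0}\omega$ & 0.400 & $<7.8$ & $<4.42$\\
$\chi_{b1}\omega$ & 0.327 & $3.6\pm0.9$ & 3.32\\
$\chi_{b2}\omega$ & 0.277 & $2.8\pm1.3$ & 3.18\\
$\Upsilon(1^3D_1)\eta$ & 0.02896 & -- & --\\
$\Upsilon(1^3D_2)\eta$ & 0.01840 & -- & --\\
$\Upsilon(1^3D_3)\eta$ & 0.01234 & -- & --\\
\midrule
\multicolumn{4}{c}{$\sqrt s=10.8658$ GeV}\\
$\Upsilon(1S)\eta$ & 1.004 & $0.42\pm0.09$ & 0.65\\
$\Upsilon(2S)\eta$ & 0.3428 & $2.07\pm0.28$ & 2.46\\
$\chi_{b0}\omega$ & 0.603 & $<1.9$ & $<1.78$\\
$\chi_{b1}\omega$ & 0.552 & $0.76\pm0.16$ & 1.17\\
$\chi_{b2}\omega$ & 0.521 & $0.29\pm0.14$ & 0.75\\
$\Upsilon(1^3D_1)\eta$ & 0.1704 & $0.61\pm0.34$ & 1.89\\
$\Upsilon(1^3D_2)\eta$ & 0.1552 & $0.69\pm0.17$ & 2.11\\
\bottomrule
\end{tabular*}
\end{table}

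We first test the relations at the $\Upsilon(10860)$. The $\Upsilon(1S,2S)\eta$ data and Eq.~(\ref{etawindow}) give
\begin{equation}
1.18\le|A_\eta|\le1.70 .
\end{equation}
The $\Upsilon(1^3D_{1,2})\eta$ data and Eq.~(\ref{triangle}) independently require $0.89\le|A_\eta|\le2.77$. The first interval lies inside the second, although no parameter has been adjusted.

Equations (\ref{Aomega}) and (\ref{sumrule}) give $0.56\le|A_\omega|\le1.59$ from the $\omega$ data. We then predict
\begin{equation}
\sigma_1+1.10\,\sigma_2=(0.29-0.92)\ \text{pb},
\end{equation}
against the measured $1.37\pm0.39$ pb. The measurement is $1.2$ standard deviations above the upper end. This second test is less clean, since all three strange channels are open at this energy. It does show that the mechanism gives the observed magnitude, which in Ref.~\cite{Li22} was used to choose the cutoff.

At $10.746$ GeV, the same steps give
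\begin{equation}
0.78\le|A_\eta|\le1.04,\qquad|A_\omega|<3.76 .
\label{A10753}
\end{equation}
The limit on $A_\omega$ is dominated by $\chi_{b0}\omega$. The errors of the other two $\omega$ channels change $|A_\omega|^2$ by $14\%$, so the result is insensitive to their recent update \cite{Update}. From Eqs.~(\ref{sumrule}), (\ref{b1}) and (\ref{b2}) we obtain
\begin{equation}
\begin{gathered}
\sigma_1<0.41\ \text{pb},\qquad\sigma_2<0.14\ \text{pb},\\
0.018\ \text{pb}<\sigma_1+1.57\,\sigma_2<0.44\ \text{pb}.
\end{gathered}
\label{result}
\end{equation}
The lower limit uses $A_\eta$ alone and does not need assumption (iv). It becomes $0.010$ pb if the $\Upsilon(2S)\eta$ cross section is lowered by one standard deviation.

For $J=3$ we take $\bar r=1$ fm, about twice the radius of the $1D$ state. With $q=0.159$ GeV, Eq.~(\ref{b3}) gives $\sigma_3\lesssim0.07$ fb. This number is an estimate, since it depends on the choice of $\bar r$.

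To compare with Eq.~(\ref{old}), we assume that the resonance dominates these cross sections. We use the parameters of the mixing scheme, $M=10.753$ GeV, $\Gamma=35.5$ MeV and $\Gamma_{ee}=159$ eV \cite{Li22,Bai22}. The peak value $12\pi\Gamma_{ee}/(M^2\Gamma)$ is $569$ pb, and the Breit-Wigner factor at $10.7463$ GeV is $0.875$. The kinematic factors relative to the peak are $0.816$, $0.759$ and $0.42$ for $J=1,2,3$, the last including $q^4$. Hence $\sigma_J/\mathcal B_J=406$, $378$ and $210$ pb, and
\begin{equation}
\begin{split}
\mathcal B[\Upsilon(10753)\to\Upsilon(1^3D_1)\eta]&<1.0\times10^{-3},\\
\mathcal B[\Upsilon(10753)\to\Upsilon(1^3D_2)\eta]&<3.8\times10^{-4},\\
\mathcal B[\Upsilon(10753)\to\Upsilon(1^3D_3)\eta]&\lesssim3\times10^{-7}.
\end{split}
\label{BR}
\end{equation}
The corresponding widths are $36$ keV, $13$ keV and about $0.01$ keV. These limits scale as $1/\Gamma_{ee}$, whereas Eq.~(\ref{result}) is independent of the resonance parameters.

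The $J=1$ limit lies at the bottom of the range in Eq.~(\ref{old}), and the $J=2$ limit is seven times below the top of its range. The $J=3$ estimate is more than ten times below the whole earlier range.

The ratio of the first two modes is
\begin{equation}
R_{21}=\frac{\Phi_2}{\Phi_1}\left|\frac{A_\omega+\sqrt3A_\eta}{\sqrt3A_\omega-A_\eta}\right|^2 .
\end{equation}
For $A_\eta=0$ it is $0.23$ at the peak, close to the value $0.21$ of Ref.~\cite{Li22}. The observation of $\Upsilon(2S)\eta$, however, requires $A_\eta\ne0$ in the total amplitude. Even for $|A_\omega|=3.76$ and $|A_\eta|=0.9$, the ratio $\sigma_2/\sigma_1$ at $10.746$ GeV runs from $0.06$ to $0.57$ with the relative phase. The prediction that survives for any phase is Eq.~(\ref{triangle}), which gives
\begin{equation}
\big|\sqrt{\sigma_1}-2.17\sqrt{\sigma_2}\,\big|\le0.35\ \text{pb}^{1/2}.
\label{robust}
\end{equation}

For $J=3$, Eq.~(\ref{b3}) gives $\mathcal B_3/(\mathcal B_1+1.46\,\mathcal B_2)\lesssim3\times10^{-4}$, while Ref.~\cite{Li22} has $3\times10^{-3}$. We have not traced the origin of this difference.

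\section{Discussion and conclusion}
\label{s4}

The relations above hold at leading order within the loop mechanism. Their corrections can be estimated, though we have not bounded them. For a pair momentum $k\simeq0.9$ GeV and $r\simeq3$ GeV$^{-1}$, the relative sizes in the amplitudes are as follows.
\begin{itemize}
\item The commutator in Eq.~(\ref{identity}) gives $(m_{B^*}-m_B)/E\simeq0.08$ for the $\eta$ and $2k/(m_BEr)\simeq0.13$ for the $\omega$.
\item The last term of Eq.~(\ref{identity}) gives $k^2/(m_BE)\simeq0.26$, if the relevant off-shell energies are comparable to the kinetic energy.
\item The magnetic $\omega$ coupling $\lambda_V=0.56$ GeV$^{-1}$ \cite{Isola} gives $2\lambda_Vq^2/(\beta E)\simeq0.16$.
\item Finite $qr$ gives about $0.1$, and we allow $0.15$ for violations of Eq.~(\ref{saturation}).
\end{itemize}
In quadrature these amount to $40\%$ in amplitude, or a factor of two in the upper limits. Even then, $\mathcal B_1$ stays six times below the top of the earlier range.

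Three further qualifications concern $A_\omega$ only. First, the value of $\kappa$ taken from Ref.~\cite{Li22} includes only the octet part of the $\eta$. Nonet symmetry multiplies it by $1-\sqrt2\tan\theta_\eta=1.49$ for $\theta_\eta=-19.1^\circ$. The limit then becomes $\sigma_1<0.83$ pb, and the upper end at the $\Upsilon(10860)$ becomes $1.44$ pb, close to the measured value.

Second, assumption (iv) can fail. The $P$- and $F$-wave overlaps are $X_P=\sqrt{2/5}\,X_\Sigma+\sqrt{3/5}\,X_\Pi$ and $X_F=\sqrt{3/5}\,X_\Sigma-\sqrt{2/5}\,X_\Pi$. With $\rho=X_F/X_P$, the right side of Eq.~(\ref{Aomega}) is multiplied by
\begin{equation}
\frac{1-\sqrt{2/3}\,\rho}{1+\sqrt{3/2}\,\rho}.
\end{equation}
For an on-shell $B^*\bar B^*$ pair at $r=0.65$ fm, the barrier ratio $j_3/j_1$ is $0.22$. Allowing $|\rho|\le0.25$ relaxes the limit to $\sigma_1<1.1$ pb. Strange loops would add a term to $A_\omega$ that the $\omega$ data do not constrain.

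Third, the $\omega$ amplitude is dominated by the contact term required by current conservation. A model that omits this term does not obey Eq.~(\ref{Aomega}).

These effects could compound and weaken the upper limits. None of them affects Eq.~(\ref{robust}) or the lower limit in Eq.~(\ref{result}). A violation of the upper limits alone would therefore point to $F$-wave or strange pairs, or to a nonuniversal $\omega$ coupling. A large violation of Eq.~(\ref{robust}) would point to $\eta$ emission outside the loop mechanism.

In conclusion, the $\Upsilon(1^3D_{1,2})\eta$ amplitudes can be expressed through those of four other hidden-bottom channels, with no cutoff and no choice of mixing angle. Present data turn these relations into limits rather than single values, because the phases and the $\chi_{b0}\omega$ rate are unknown. A measurement of $\chi_{b0}\omega$ would fix $\sigma_1+1.57\,\sigma_2$ up to the narrow interval for $A_\eta$ in Eq.~(\ref{A10753}).

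With the efficiency of Ref.~\cite{Belle26}, our limits correspond to fewer than one reconstructed event per $J$ in the $9.8$ fb$^{-1}$ that Belle II collected at $10.746$ GeV. An exclusive observation of these modes will thus need a much larger sample.

\appendix
\section{The angular projections}
\label{app}

Brackets denote $\int d\Omega/4\pi$. The average of two, four or six components of $\bm n$ is the sum over all pairings of Kronecker deltas, divided by $3$, $15$ or $105$. Polarization tensors have unit norm, and their complex conjugation is left implicit.

Since $(\bm q\cdot\bm K\,\chi)_{ia}=-i\varepsilon_{abk}q_k\chi_{ib}$, Eq.~(\ref{basis}) gives
\begin{equation}
W^\dagger\bm q\cdot\bm K\,\chi=-\frac{i\sqrt3\,g}{2r}\big[(u_\Pi+u_1)\bm V_++(u_\Pi-u_1)\bm V_-\big],
\label{source}
\end{equation}
where
\begin{equation}
\bm V_+=(\bm\epsilon\cdot\bm n)\,\bm q\times\bm n,\qquad
\bm V_-=\bm n\,[\bm n\cdot(\bm\epsilon\times\bm q)].
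\end{equation}
The normalized angular functions of the final states are
\begin{equation}
\begin{split}
Y_i(^3S_1)&=e_i,\\
Y_i(^3D_1)&=[3n_i(\bm e\cdot\bm n)-e_i]/\sqrt2,\\
Y_i(^3D_2)&=\sqrt5\,\varepsilon_{ijk}n_je_{kl}n_l,\\
Y_i(^3D_3)&=\sqrt{15/2}\;e_{ijk}n_jn_k ,
\end{split}
\end{equation}
with $e_{kl}$ and $e_{ijk}$ symmetric and traceless. Put $t=\bm e\cdot(\bm\epsilon\times\bm q)$ and $U=\epsilon_ie_{ij}q_j$. The projections are
\begin{equation}
\begin{array}{c|ccc}
 & {}^3S_1 & {}^3D_1 & {}^3D_2\\ \hline
\langle\bm Y\cdot\bm V_+\rangle & -t/3 & t/(3\sqrt2) & -U/\sqrt5\\
\langle\bm Y\cdot\bm V_-\rangle & t/3 & 2t/(3\sqrt2) & 0
\end{array}
\end{equation}
Summing over final and averaging over initial polarizations gives $\overline{|t|^2}=2q^2/3$ and $\overline{|U|^2}=5q^2/9$. Equations (\ref{aS})--(\ref{a2}) follow, with a conventional overall phase for each final state.

For $J=3$, Eq.~(\ref{source}) is multiplied by $-r^2(\bm q\cdot\bm n)^2/8$. With $Z=e_{ijk}(\bm\epsilon\times\bm q)_iq_jq_k$, one finds
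\begin{equation}
\langle(\bm q\cdot\bm n)^2\,\bm Y\cdot\bm V_\pm\rangle=\sqrt{\tfrac{15}{2}}\,\frac{Z}{105}\times
\begin{cases}-2,\\ \phantom{-}6.\end{cases}
\end{equation}
For a vector $\bm y$ perpendicular to $\bm q$, the symmetric traceless part of $y_iq_jq_k$ has squared norm $\frac4{15}|\bm y|^2q^4$. Hence $\overline{|Z|^2}=8q^6/45$, which gives Eq.~(\ref{a3}).

For the $\omega$, only $T^0$ and $T^\Sigma$ survive the action of $W^\dagger$. The $^3P_J$ angular function is $\sqrt3\,C_{ij}n_j$, where $C$ is a pure trace, antisymmetric, or symmetric traceless for $J=0,1,2$. With $\bm w=\bm\epsilon_\omega^*$, the overlap is $C_{ij}N_{ij}$, where
\begin{equation}
N_{ij}=\frac{X_0}{\sqrt3}\,\epsilon_iw_j+\frac{X_\Sigma}{5\sqrt6}\big[3\delta_{ij}\,\bm\epsilon\cdot\bm w+3w_i\epsilon_j-2\epsilon_iw_j\big]
\end{equation}
and the $X_c$ are evaluated on $r\phi_{1P}$. The square bracket multiplies the three irreducible parts of $\epsilon_iw_j$ by $10$, $-5$ and $1$. The polarization sum and average of the squared norm of each part is $(2J+1)/3$, which gives Eq.~(\ref{bJ}).

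\end{document}
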